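\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\len}{\ell}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\distto}{\mathbf{r}}
\newcommand{\why}[1]{&&\left[\text{\small #1}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Exact computation of the nearest neighbor metric,\\
via a Potential Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nearest neighbor metric charges a path according to its distance from a
data set. Chu, Miller, and Sheehy proved that, between data points, it equals
the shortest path distance in the complete graph with squared Euclidean edge
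lengths. Their proof lifts the data to the corners of a high-dimensional box
and applies Kirszbraun's extension theorem.

We give a short, elementary proof that stays in the original space and invokes
no extension theorem. One explicit real-valued function bounds the cost of
every path from below, and the only step with geometric content is a few lines
of concavity. The argument applies without change to every nonempty subset of
Euclidean space.
\end{abstract}

\section{Introduction}

A data-sensitive metric makes travel cheap near the data and expensive far from
it, so that points of one cluster are close even when the cluster is long. Such
a metric can be built continuously, by reweighting the ambient space, or
discretely, by reweighting a graph on the data. This paper concerns a case in
which the two constructions agree exactly.

Let $P\subset\R^d$ be nonempty, and let
\[
  \distto_P(x)=\inf_{p\in P}\|x-p\|
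\]
be the Euclidean distance from $x$ to $P$.

\begin{definition}
The \textbf{cost} of a piecewise-$C^1$ path $\gamma:[0,1]\to\R^d$ is
\[
  \len(\gamma)=4\int_0^1\distto_P(\gamma(t))\,\|\gamma'(t)\|\,dt .
\]
The \textbf{nearest neighbor metric} $\dist_N(a,b)$ is the infimum of the costs
of such paths from $a$ to $b$.
\end{definition}

\begin{definition}
The \textbf{edge-squared metric} between $a,b\in P$ is
\[
  \dist_2(a,b)=\inf\Big\{\sum_{i=1}^k\|p_i-p_{i-1}\|^2 \;:\;
  k\ge 1,\ p_0,\dots,p_k\in P,\ p_0=a,\ p_k=b\Big\}.
\]
\end{definition}

For infinite $P$, distinct points may be at distance zero; we keep the word
``metric'' regardless.

\begin{theorem}\label{thm:main}
For every nonempty $P\subset\R^d$ and all $a,b\in P$, we have
$\dist_N(a,b)=\dist_2(a,b)$.
\end{theorem}

For finite unions of compact path-connected sets, and in particular for finite
sets, this is the main theorem of Chu, Miller, and
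Sheehy~\cite[Theorem~1.1]{CMS20}.

The difficulty is to bound the cost of all paths from below. In a graph, one
certifies such a bound with a potential: a function on the vertices that
increases along each edge by at most its weight. We do the same in $\R^d$. The
potential is defined by a maximization, and the theorem comes down to one fact
about it: \emph{the maximizer for a point $x$ is at least as close to $x$ as
every data point is.}

\subsection{Contributions and Past Work}

Cohen, Fasy, Miller, Nayyeri, Sheehy, and Velingker~\cite{CFM15} introduced the
nearest neighbor metric. For finite $P$ they proved, in the present
normalization, that $\dist_2/3\le\dist_N\le\dist_2$.
Lemma~\ref{lem:upper} below is their upper bound.

The only earlier proof of equality that we know is that of~\cite{CMS20}. It
sorts the $n$ data points by their edge-squared distance from a source, and
embeds them as corners of a box in $\R^n$. It proves the lower bound for boxes
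by a coordinatewise integral estimate. It then extends the embedding to $\R^d$
by Kirszbraun's theorem~\cite{Kir34}, and shows that the extension does not
increase costs. A further argument handles compact bodies.

Our contribution is a simpler proof. We keep from~\cite{CMS20} the idea of
starting with the distances from one source. The sorting, the embedding, the
box estimate, and Kirszbraun's theorem are all replaced by
Lemma~\ref{lem:key} and a telescoping sum. No assumption on $P$ is used, so
points and bodies are treated together.

The potential itself is a known construction: it is the double envelope of
Lasry and Lions~\cite{LL86}. Envelopes of this kind were applied to extension
problems by Daniilidis, Haddou, Le~Gruyer, and Ley~\cite{DHLL18}. The existence
of a suitable potential could also be deduced from the sharp $C^{1,1}$
extension theorem of Wells~\cite{Wel73} and Le~Gruyer~\cite{LeG09}, by
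prescribing gradient zero on $P$. Indeed, with zero gradients and constant $4$,
the convex envelope formula of Azagra, Le~Gruyer, and
Mudarra~\cite[Theorem~3.4]{ALM18} gives the same function as ours. That
extension theorem is strong enough to imply Kirszbraun's~\cite{ALM21}, so
quoting it would only move the difficulty. We use none of these results, and we
never need to differentiate the potential. What we believe to be new is the use
of this function for the nearest neighbor metric, with the short direct
verification given here.

\subsection{Definitions and Preliminaries}

We need only the following textbook facts.

\medskip
\noindent\textbf{Concave functions:}
A pointwise infimum of affine functions is concave, and a real-valued concave
function on $\R^d$ is continuous.

\medskip
\noindent\textbf{Distance functions:}
By the triangle inequality, $|\distto_P(x)-\distto_P(x')|\le\|x-x'\|$.

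\section{Outline}

Section~\ref{sec:proof} proves Theorem~\ref{thm:main} in full.
Section~\ref{sec:bodies}, which that proof does not need, shows that the same
potential also works under the convention that travel inside a body is free.
Section~\ref{sec:conclusions} closes with an open question.

\section{Equating the Two Metrics}\label{sec:proof}

One inequality comes from following straight edges.

\begin{lemma}\label{lem:upper}
For all $a,b\in P$, we have $\dist_N(a,b)\le\dist_2(a,b)$.
\end{lemma}
\begin{proof}
For $p,q\in P$, the point $(1-t)p+tq$ is within $\min\{t,1-t\}\|p-q\|$ of $P$.
So the segment from $p$ to $q$ costs at most
$4\|p-q\|^2\int_0^1\min\{t,1-t\}\,dt=\|p-q\|^2$. Concatenate these segments
along a sequence $p_0,\dots,p_k$ from $a$ to $b$, and take the infimum.
\end{proof}

The other inequality takes three steps:
\begin{enumerate}
\item We define a potential $f$ on $\R^d$ as a maximum.
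\item We show that the maximizer for $x$ lies within $\distto_P(x)$ of $x$.
\item We deduce that $f$ increases along a path by at most the cost of the path.
\end{enumerate}

\subsection{The Potential}

Fix a source $a\in P$, and put $u(p)=\dist_2(a,p)$. Appending an edge to a
sequence shows that
\begin{equation}\label{eq:u}
  0\le u(q)\le u(p)+\|q-p\|^2\qquad\text{for all }p,q\in P.
\end{equation}
This is the only property of $u$ used in Lemmas~\ref{lem:key}
and~\ref{lem:path}. Define $g,f:\R^d\to\R$ by
\begin{equation}\label{eq:f}
  g(y)=\inf_{p\in P}\big(u(p)+\|y-p\|^2\big),
  \qquad
  f(x)=\max_{y\in\R^d}\big(g(y)-2\|x-y\|^2\big).
\end{equation}
By~\eqref{eq:u}, $g$ is real-valued and $g=u$ on $P$. The function
$g(y)-\|y\|^2$ is an infimum of affine functions of $y$, so it is concave, and
$g$ is continuous. Since $g(y)\le u(a)+\|y-a\|^2$, the expression
$g(y)-2\|x-y\|^2$ tends to $-\infty$ as $\|y\|\to\infty$. Its maximum is
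therefore attained. We call any $y$ attaining it a \textbf{maximizer for $x$}.

For example, take $P=\{0,1\}\subset\R$ and $a=0$. The maximizer for
$x\in[0,1]$ is $\min\{2x,1\}$, which is at distance exactly $\distto_P(x)$ from
$x$. The potential is $2x^2$ on $[0,\frac12]$ and $1-2(1-x)^2$ on
$[\frac12,1]$, which is the cost of walking from $0$ to $x$.

\subsection{Locating the Maximizer}

\begin{lemma}\label{lem:key}
If $y$ is a maximizer for $x$, then $\|x-y\|\le\distto_P(x)$.
\end{lemma}
\begin{proof}
The function
\[
  h(z)=g(z)-2\|x-z\|^2+\|z-y\|^2
\]
is concave, because it differs from $g(z)-\|z\|^2$ by an affine function of
$z$. Since $y$ is a maximizer, $h(z)\le h(y)+\|z-y\|^2$ for all $z$. For
$p\in P$ and $0<t\le1$, these two facts give
\[
  t\big(h(p)-h(y)\big)\;\le\; h\big(y+t(p-y)\big)-h(y)\;\le\; t^2\|p-y\|^2 .
\]
Dividing by $t$ and letting $t\to0$ yields $h(p)\le h(y)$. Hence
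\begin{align*}
  u(p)+\|p-y\|^2-2\|x-p\|^2
    &= h(p) \why{$g(p)=u(p)$}\\
    &\le g(y)-2\|x-y\|^2 \why{$h(p)\le h(y)$}\\
    &\le u(p)+\|p-y\|^2-2\|x-y\|^2. \why{definition of $g$}
\end{align*}
Cancelling, we find $\|x-y\|\le\|x-p\|$ for every $p\in P$.
\end{proof}

\subsection{Summing Along a Path}

\begin{lemma}\label{lem:path}
The potential satisfies
\begin{enumerate}
\item[(i)] $f(p)=u(p)$ for all $p\in P$, and
\item[(ii)] $f(\gamma(1))-f(\gamma(0))\le\len(\gamma)$ for every
piecewise-$C^1$ path $\gamma$ in $\R^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Proof of (i).}
By Lemma~\ref{lem:key}, the maximizer for $p$ is $p$ itself. So
$f(p)=g(p)=u(p)$.

\smallskip
\noindent\emph{Proof of (ii).}
Let $L$ be the Euclidean length of $\gamma$. Cut $\gamma$ into consecutive arcs
$\gamma_1,\dots,\gamma_n$, each of Euclidean length $\delta=L/n$. Suppose
$\gamma_i$ runs from $x'$ to $x$, and let $y$ be a maximizer for $x$. Then
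\begin{align*}
  f(x)-f(x')
    &\le 2\|x'-y\|^2-2\|x-y\|^2 \why{$f(x')\ge g(y)-2\|x'-y\|^2$}\\
    &\le 4\delta\|x-y\|+2\delta^2 \why{$\|x'-y\|\le\|x-y\|+\delta$}\\
    &\le 4\delta\,\distto_P(x)+2\delta^2 \why{Lemma~\ref{lem:key}}\\
    &\le \len(\gamma_i)+6\delta^2.
       \why{$\distto_P\ge\distto_P(x)-\delta$ on $\gamma_i$}
\end{align*}
Summing over the arcs gives
$f(\gamma(1))-f(\gamma(0))\le\len(\gamma)+6L^2/n$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:path}, every piecewise-$C^1$ path $\gamma$ from $a$ to $b$
satisfies
\[
  \len(\gamma)\ge f(b)-f(a)=u(b)-u(a)=\dist_2(a,b).
\]
Thus $\dist_N(a,b)\ge\dist_2(a,b)$, and Lemma~\ref{lem:upper} gives equality.
\end{proof}

\subsection{Collections of Compact Path-Connected Bodies}\label{sec:bodies}

Let $P$ be the union of compact path-connected bodies $P_1,\dots,P_m$.
Theorem~\ref{thm:main} already applies to this set. The discussion
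in~\cite{CMS20} also treats travel within a body as free. A body need not be
connected by piecewise-$C^1$ paths, so this is a slightly different
convention, and we check that the result holds for it too.

Call a \textbf{route} a finite concatenation of piecewise-$C^1$ paths, charged
as before, and free moves between two points of one body. Form the complete
graph on the bodies, giving the edge $P_iP_j$ the weight
$\min\{\|p-q\|^2:p\in P_i,\ q\in P_j\}$. For $a\in P_i$ and $b\in P_j$, let
$D(a,b)$ be the distance from $P_i$ to $P_j$ in this graph. This is well
defined, since bodies that meet are joined by an edge of weight zero.

\begin{corollary}
For $a,b\in P$, the least cost of a route from $a$ to $b$ is $D(a,b)$. It is
attained by a route made of free moves and straight segments between bodies.
\end{corollary}
\begin{proof}
Follow a shortest path in the graph, crossing each edge by a segment between
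closest points of the two bodies. By the segment bound in the proof of
Lemma~\ref{lem:upper}, this route costs at most $D(a,b)$.

Conversely, $u=D(a,\cdot)$ satisfies~\eqref{eq:u} and is constant on each body.
Define $f$ from this $u$ by~\eqref{eq:f}. By Lemma~\ref{lem:path}, $f$ is
unchanged by a free move, and increases along a path by at most its cost. So
every route from $a$ to $b$ costs at least $f(b)-f(a)=D(a,b)$.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:conclusions}

The graph distances from a source, inserted into~\eqref{eq:f}, certify that no
path in $\R^d$ does better than the graph. The Euclidean norm and the exponent
$2$ enter Lemma~\ref{lem:key} at one point: the quadratic terms of $h$, with
coefficients $1$, $-2$, and $1$, cancel and leave a concave function.

Chu, Miller, and Sheehy ask about costs given by other powers of
$\distto_P$. Formula~\eqref{eq:f} has an evident analogue for other exponents,
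but the cancellation is lost, and our argument does not settle their question.
Is there a different potential that works for higher powers?

\end{document}
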